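\documentclass[12pt]{amsproc}
\usepackage{amssymb,latexsym}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\CS{{\mathcal S}}
\def\CH{{\mathcal H}}
\def\CC{{\mathcal C}}
\def\CD{{\mathcal D}}
\def\CF{{\mathcal F}}
\def\CT{{\mathcal T}}
\def\e{{\rm e}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Generators of wavelets on solenoids]
{The number of generators of wavelet bases and frames on solenoids and inflated fractals}
\author{Claude}
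\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Baggett, Merrill, Packer and Ramsay proved that the inflated Cantor set and the inflated Sierpinski gasket carry no single wavelet of MSF type, and left open whether they carry any single wavelet. We show that they carry none, and not even a wavelet frame with one generator. More generally, for the solenoid attached to an expansive integer matrix and a Borel filter that is nonzero almost everywhere and not unimodular, we prove that a wavelet frame with $L$ generators exists if and only if an orthonormal wavelet basis with $L$ generators exists, and we characterize this by the random walk of the filter. For polynomial filters we obtain a formula for the least such $L$. For inflated fractals the least $L$ can be read off from the digits: it is $2$ for the Cantor set, $3$ for the Sierpinski gasket and $8$ for the Sierpinski carpet.
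\end{abstract}

\section{Introduction}

Let $A$ be a $d\times d$ integer matrix whose eigenvalues all have modulus greater than $1$, let $N=|\det A|$, and let $\beta$ be the dual endomorphism of $\T^d$. A filter $m$ for $\beta$ determines a probability measure $\tau$ on the solenoid $\CS_\beta$, together with a dilation $D$ and translations $T_v$, $v\in\Z^d$, on $L^2(\CS_\beta,\tau)$; see \cite{dut,dutjor,aijkln}. A classical low-pass filter gives back the usual operators on $L^2(\R^d)$, while filters such as $(1+z^2)/\sqrt2$ with $N=3$ give the inflated fractal spaces of Dutkay and Jorgensen \cite{dutjor42}. In both cases the multiresolution analysis produces an orthonormal basis $\{D^jT_v\psi_l\}$ with $N-1$ generators $\psi_l$. In $L^2(\R^d)$ one generator is always enough, because wavelet sets exist \cite{dls}.

Baggett, Merrill, Packer and Ramsay \cite{bmpr} carried the notion of a minimally supported frequency (MSF) wavelet over to the solenoid. They proved that such a wavelet forces the fiber measures of $\tau$ to have atoms, and so cannot exist when $m$ is continuous and $|m|<\sqrt N$. They left open whether an inflated fractal space has a single wavelet of some other kind. Related work has concentrated on the representation generated by $D$ and the $T_v$. Dutkay and Silvestrov \cite{ds} proved it reducible, and Dutkay, Jorgensen and Silvestrov \cite{djs} decomposed it into irreducibles over a fundamental domain for the shift. These results do not restrict the number of generators, and to our knowledge the single wavelet question has remained open. Here we answer it by finding all the possible numbers of generators, for frames as well as for orthonormal bases.

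Section \ref{general} deals with Borel filters. We prove in Theorem \ref{main} that a frame with $L$ generators exists if and only if an orthonormal basis with $L$ generators exists, and that this happens if and only if there is a function $n\geq0$ on $\T^d$ that satisfies
$$\sum_{\beta(w)=z}n(w)\;\leq\;n(z)+L$$
and is eventually at least $1$ along $\tau$-almost every sequence in $\CS_\beta$. These conditions are modeled on the consistency equation of Baggett, Medina and Merrill \cite{bmm} and on the description of the multiplicity functions of wavelets in $L^2(\R^d)$ by Baggett and Merrill \cite{bm} and by Bownik, Rzeszotnik and Speegle \cite{brs}. Multiplicity functions were realized in abstract Hilbert spaces in \cite{ijkln}, but there the space is built to fit the function, whereas here the representation is given in advance.

In Section \ref{poly} we take $m$ to be a Laurent polynomial. Almost every sequence in the solenoid is then attracted to one of finitely many cycles of cosets of subtori, and Theorem \ref{formula} expresses the least number of generators through the degrees of $\beta$ on these cosets. One consequence is that when $A$ is diagonal with all entries at least $3$, a frame with one generator exists if and only if the fiber measures are purely atomic. For these dilations the obstruction found in \cite{bmpr} therefore applies to every single wavelet, and not only to MSF wavelets.

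In Section \ref{fractal} we evaluate the formula for the inflated fractal obtained by keeping $K$ of the $N$ boxes into which a diagonal matrix $A$ divides the unit cube. If $K$ and $N$ are relatively prime, as they are for the Cantor set, the gasket and the carpet, then no frame has fewer generators than the $N-1$ supplied by the multiresolution analysis. In general the minimum can lie strictly between $1$ and $N-1$. It is never $1$ unless the generating set is the whole cube or lies in a hyperplane.

\section{Multiplicity functions and the existence of wavelets on solenoids}
\label{general}

We write $\e(t)=(e^{2\pi it_1},\dots,e^{2\pi it_d})$ and $z^v=z_1^{v_1}\cdots z_d^{v_d}$. If $B$ is the transpose of $A$, then $\beta(\e(t))=\e(Bt)$. The map $\beta$ is $N$-to-one and is ergodic for Haar measure $dz$. Throughout the paper a \emph{filter} is a Borel function $m:\T^d\to\C$ such that
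$$\sum_{\beta(w)=z}|m(w)|^2=N\quad\text{and}\quad m(z)\neq0\qquad\text{for a.e. }z,$$
and such that $|m|\neq1$ on a set of positive measure. Put
$$p=\frac{|m|^2}{N},\qquad p_j(w)=\prod_{i=0}^{j-1}p(\beta^i(w)),\qquad \Sigma f(z)=\sum_{\beta(w)=z}f(w),\qquad Pf=\Sigma(pf).$$
Note that $\int\Sigma f\,dz=N\int f\,dz$.

The solenoid $\CS_\beta$ consists of the sequences $(z_k)_{k\geq0}$ in $\T^d$ with $\beta(z_{k+1})=z_k$, which we call \emph{paths}. The shift $\sigma((z_k))=(z_{k+1})$ is an automorphism of $\CS_\beta$. The fiber measure $\nu_z$ is the law of the random walk that starts at $z$ and passes from a point to its preimage $w$ with probability $p(w)$, and $\tau=\int\nu_z\,dz$ (see \cite[Section 2]{bmpr} or \cite[Section 2]{djs}). Under $\tau$ each coordinate $z_k$ has an absolutely continuous distribution, so a statement that holds almost everywhere on $\T^d$ holds at every coordinate of almost every path. On $\CH=L^2(\CS_\beta,\tau)$ we have the unitary operators
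$$T_vf=z_0^v\,f,\qquad D^{-1}f=m(z_0)\,f\circ\sigma^{-1},$$
which satisfy $T_vD=DT_{Av}$. We say that $\psi_1,\dots,\psi_L\in\CH$ \emph{generate a frame} if there are $0<a\leq a'<\infty$ with
\begin{equation}\label{frame}
a\|f\|^2\leq\sum_{l=1}^L\sum_{j\in\Z}\sum_{v\in\Z^d}|\langle f,D^jT_v\psi_l\rangle|^2\leq a'\|f\|^2,\qquad f\in\CH,
\end{equation}
and that they \emph{generate an orthonormal basis} if the vectors $D^jT_v\psi_l$ form one.

We will use standard facts about the direct integral $\CH=\int^\oplus\CH_z\,dz$, where $\CH_z=L^2(\nu_z)$. A bounded operator $Q$ commuting with the $T_v$ is a measurable field of operators $Q_z$. A closed subspace $V$ preserved by the $T_v$, which we simply call \emph{invariant}, is a measurable field of subspaces $V_z$, and its multiplicity function is $n_V(z)=\dim V_z$. We have $n_V\equiv L$ if and only if the translates of some $L$ vectors form an orthonormal basis of $V$. If $V\subset V'$ are invariant and $n_{V'}$ is finite, then every integer-valued Borel function between $n_V$ and $n_{V'}$ is the multiplicity function of an invariant subspace between $V$ and $V'$. Finally,
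\begin{equation}\label{bracket}
\sum_{v\in\Z^d}|\langle f,T_vg\rangle|^2=\int_{\T^d}|\langle f_z,g_z\rangle|^2\,dz .
\end{equation}

Conditioning on the first step of the walk gives, for a.e.\ $z$, a unitary operator
$$J_z:\bigoplus_{\beta(w)=z}\CH_w\to\CH_z,\qquad J_z((g_w)_w)(z,z_1,z_2,\dots)=\frac{\sqrt N}{m(z_1)}\,g_{z_1}(z_1,z_2,\dots),$$
and $(Df)_z=N^{-1/2}J_z((f_w)_w)$. Hence, for $Q$ and $V$ as above,
\begin{equation}\label{split}
(DQD^{-1})_z=J_z\Big(\bigoplus_{\beta(w)=z}Q_w\Big)J_z^{-1},\qquad n_{DV}=\Sigma n_V .
\end{equation}

Let $V_0$ be the space of functions of $z_0$ alone. For $j\geq0$, $D^jV_0$ is the space of functions of $z_j$, so these spaces increase and have dense union. By \cite[Theorem 3.1]{aijkln}, the isometry $f\mapsto m\cdot f\circ\beta$ of $L^2(\T^d)$ is pure whenever $|m|\neq1$ on a set of positive measure; that is, $\bigcap_jD^jV_0=\{0\}$. By \eqref{split}, $DV_0\ominus V_0$ has multiplicity $N-1$. We may therefore fix $\theta_1,\dots,\theta_{N-1}\in DV_0\ominus V_0$ that generate an orthonormal basis of $\CH$.

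\begin{definition}\label{admissible}
Let $L$ be a positive integer. A Borel function $n:\T^d\to[0,\infty)$ is \emph{$L$-admissible} if
\begin{enumerate}
\item[(a)] $\Sigma n\leq n+L$ almost everywhere, and
\item[(b)] for $\tau$-almost every path, $n(z_k)\geq1$ for all sufficiently large $k$.
\end{enumerate}
\end{definition}

The integer part of an $L$-admissible function is again $L$-admissible.

For an orthonormal basis, the natural candidate for $n$ is the multiplicity function of the span of the negative dilates. For a frame that span is of little use, and we count instead the small eigenvalues of the part of the frame operator that comes from the scales $j\geq0$. To see that the count is finite we adapt the averaging by which affine frames are compared with quasi-affine frames in \cite{rs,css}.

\begin{proposition}\label{necessary}
If $L$ vectors generate a frame for $\CH$, then there is an $L$-admissible function.
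\end{proposition}

\begin{proof}
Assume \eqref{frame}, and put
$$R=\sum_{l,v}\langle\,\cdot\,,T_v\psi_l\rangle T_v\psi_l,\qquad Q=\sum_{j\geq0}D^jRD^{-j}.$$
The sums converge strongly to bounded positive operators that commute with the $T_v$. By \eqref{bracket}, $R_z$ has rank at most $L$. Moreover
\begin{equation}\label{Qeq}
Q=R+DQD^{-1},\qquad D^kQD^{-k}\to0\ \text{ strongly as }k\to\infty .
\end{equation}
Let $n(z)$ be the dimension of the spectral subspace of $Q_z$ for the interval $[0,a/2)$. Equivalently, $n(z)$ is the supremum of the dimensions of the subspaces on which $\langle Q_zx,x\rangle<\frac a2\|x\|^2$ for all $x\neq0$.

By \eqref{split}, the spectral subspace of $(DQD^{-1})_z$ for the same interval has dimension $\Sigma n(z)$. Intersecting it with $\ker R_z$ lowers its dimension by at most $L$, and on the intersection $Q_z$ agrees with $(DQD^{-1})_z$. This proves (a).

For (b), let $q(z)=\langle Q_z1,1\rangle$, where $1\in\CH_z$ is the constant function. The components of $J_z^{-1}1$ are the constants $m(w)/\sqrt N$, so $\langle(DQD^{-1})_z1,1\rangle=Pq(z)$. By \eqref{Qeq}, $Pq\leq q$, and thus $q(z_k)$ is a nonnegative supermartingale under $\tau$. Its expectation is
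$$\int P^kq\,dz=\langle D^kQD^{-k}1,1\rangle,$$
which tends to $0$. Hence $q(z_k)\to0$ almost surely. Since $q(z)<a/2$ implies $n(z)\geq1$, we obtain (b).

It remains to show that $n$ is finite almost everywhere. For $f\in\CH$, $j\geq1$ and $k,u\in\Z^d$, set
$$c(j,k)=\sum_l|\langle D^jT_kf,\psi_l\rangle|^2,$$
$$F_j(u)=\sum_{l,v}|\langle T_uf,D^{-j}T_v\psi_l\rangle|^2=\sum_{k\in u+A^j\Z^d}c(j,k).$$
Let $u$ run through a set of representatives of $\Z^d/A^J\Z^d$. The average of $F_j(u)$ equals $N^{-j}\sum_kc(j,k)$ if $j\leq J$, and is at most $N^{-J}\sum_kc(j,k)$ if $j>J$. The first of these facts and the upper frame bound show that
$$\langle Q^-f,f\rangle=\sum_{j\geq1}N^{-j}\sum_kc(j,k)$$
defines a positive operator $Q^-\leq a'I$. It commutes with the $T_v$, and by \eqref{bracket}
$$\int\tr Q^-_z\,dz=\sum_{j\geq1}N^{-j}\sum_l\|D^{-j}\psi_l\|^2<\infty .$$
Now let $f$ be a finite linear combination of the vectors $D^iT_v\theta_s$ with $i\geq0$. For each of these, the vectors $D^jT_kD^iT_v\theta_s=D^{j+i}T_{A^ik+v}\theta_s$ are orthonormal as $(j,k)$ varies. Therefore $\sum_{j,k}c(j,k)<\infty$. The lower frame bound applied to $T_uf$ reads
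$$a\|f\|^2\leq\langle Qf,f\rangle+\sum_{j\geq1}F_j(u).$$
Averaging over $u$ and letting $J\to\infty$, we get $a\|f\|^2\leq\langle(Q+Q^-)f,f\rangle$. Such $f$ are dense in the invariant subspace $V_0^\perp$. So for a.e.\ $z$, every unit vector $x\in\CH_z$ orthogonal to $1$ satisfies $\langle(Q_z+Q_z^-)x,x\rangle\geq a$. If $x$ also lies in the spectral subspace that defines $n(z)$, then $\langle Q^-_zx,x\rangle\geq a/2$. It follows that $n(z)\leq1+\frac2a\tr Q_z^-<\infty$.
\end{proof}

\begin{lemma}\label{integral}
If a Borel function $n:\T^d\to[0,\infty)$ satisfies $\Sigma n\leq n+L$ a.e., then $\int n\,dz\leq L/(N-1)$.
\end{lemma}

\begin{proof}
Let $F(M)=\int\min(n,M)\,dz$. Since $\Sigma\min(n,M)\leq\min(n,NM)+L$, we have $NF(M)\leq F(NM)+L$. Iterating gives $F(M)\leq L/(N-1)+N^{-k}F(N^kM)$. The last term tends to $0$ as $k\to\infty$, by dominated convergence. Now let $M\to\infty$.
\end{proof}

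\begin{theorem}\label{main}
Let $m$ be a filter and $L$ a positive integer. The following are equivalent:
\begin{enumerate}
\item[i)] some $L$ vectors generate a frame for $L^2(\CS_\beta,\tau)$;
\item[ii)] some $L$ vectors generate an orthonormal basis for $L^2(\CS_\beta,\tau)$;
\item[iii)] there is an $L$-admissible function.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly ii) implies i), and i) implies iii) by Proposition \ref{necessary}. Let $n$ be $L$-admissible and integer-valued. We will construct an invariant subspace $V\subset DV$ such that $DV\ominus V$ has multiplicity $L$, the union of the $D^jV$ is dense, and their intersection is $\{0\}$. Then $\CH=\bigoplus_jD^j(DV\ominus V)$, which gives ii).

\emph{Step 1: a subspace whose dilates are dense.} Let
\begin{equation}\label{defE}
G=\{z:n(z)\geq1\},\qquad E=\{(z_k)\in\CS_\beta:z_k\in G\text{ for all }k\geq0\}.
\end{equation}
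(A set of this form is used in \cite{djs} to build a fundamental domain.) Let $U_0$ be the invariant subspace of all square-integrable functions of the form $g(z_0)\chi_E$. Then $n_{U_0}\leq\chi_G\leq n$. Since $\chi_E\circ\sigma^{-1}=\chi_G(\beta(z_0))\chi_E$, we have $U_0\subset DU_0$. If $g$ is a bounded Borel function and $j\geq i\geq0$, then $D^jU_0$ contains $g(z_i)\cdot\chi_E\circ\sigma^j$. By (b) these functions converge to $g(z_i)$ as $j\to\infty$. Hence $\bigcup_jD^jU_0$ is dense.

\emph{Step 2: multiplicity at most $L$.} Let $\mathcal V$ be the family of invariant subspaces $V$ such that
$$U_0\subset V\subset DV,\qquad n_V<\infty,\qquad \Sigma n_V\leq n_V+L\quad\text{a.e.}$$
We show that $\mathcal V$ is not empty. Given $U_i\subset DU_i$ with $n_{U_i}\leq n$, choose an invariant subspace $U_{i+1}$ with
$$U_i\subset U_{i+1}\subset DU_i,\qquad n_{U_{i+1}}=\max(n_{U_i},\,\Sigma n_{U_i}-L).$$
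Then $U_{i+1}\subset DU_{i+1}$, and $n_{U_{i+1}}\leq n$ by (a). The closure of $\bigcup_iU_i$ has multiplicity function $\lim_in_{U_i}\leq n$, and it belongs to $\mathcal V$.

\emph{Step 3: multiplicity exactly $L$.} By Lemma \ref{integral}, $\int n_V\,dz\leq L/(N-1)$ for all $V\in\mathcal V$. Consequently the closed union of an increasing sequence in $\mathcal V$ belongs to $\mathcal V$. Choose such a sequence in which the $(i+1)$st term maximizes $\int n_V\,dz$, to within $1/i$, among the members of $\mathcal V$ containing the $i$th term. Its closed union $V$ is a maximal element of $\mathcal V$. Let $\delta=\Sigma n_V-n_V$ be the multiplicity function of $DV\ominus V$, so that $0\leq\delta\leq L$.

Suppose that the set $\{w:\delta(w)\geq1,\ \delta(\beta(w))<L\}$ has positive measure. Take a subset $Z$ of positive measure on which $\beta$ is one-to-one, and an invariant subspace $W\subset DV\ominus V$ with $n_W=\chi_Z$. Then $V'=V\oplus W$ satisfies $V'\subset DV\subset DV'$ and
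$$\Sigma n_{V'}-n_{V'}=\delta+\chi_{\beta(Z)}-\chi_Z\leq L .$$
This contradicts maximality. Therefore, up to null sets,
$$\{\delta\geq1\}\subset\beta^{-1}\{\delta=L\}\subset\beta^{-1}\{\delta\geq1\}.$$
Since $\beta$ is measure-preserving and ergodic, either $\delta=0$ a.e.\ or $\delta=L$ a.e. But $\int\delta\,dz=(N-1)\int n_V\,dz>0$, so $\delta=L$ a.e.

\emph{Step 4: the intersection is trivial} (compare \cite{bow} for $L^2(\R^d)$). Let $P_V$ be the projection onto $V$, and fix $u$ and $s$. The vectors $T_kD^jT_u\theta_s$, for $j\geq0$ and $k\in\Z^d$, are orthonormal. Hence for a.e.\ $z$ the fibers $(D^jT_u\theta_s)_z$, $j\geq0$, form an orthonormal sequence in $\CH_z$. Their projections onto the finite-dimensional space $V_z$ tend to $0$, so $\|P_VD^jT_u\theta_s\|\to0$ by dominated convergence. As the $\theta_s$ generate a basis, $P_VD^j\to0$ strongly as $j\to\infty$. This means that $\bigcap_jD^{-j}V=\{0\}$. The union of the $D^jV$ is dense by Step 1.
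\end{proof}

An $L$-admissible function is also $(L+1)$-admissible, and the constant $1$ is $(N-1)$-admissible. So there is an integer $L(m)$, with
$$1\leq L(m)\leq N-1,$$
such that the conditions of Theorem \ref{main} hold exactly when $L\geq L(m)$. It depends only on $|m|$.

Following \cite{bmpr}, a \emph{generalized MSF wavelet} is a single generator of an orthonormal basis that is supported on a set whose images under the powers of $\sigma$ partition $\CS_\beta$, up to $\tau$-null sets. The connection with atomic fiber measures was discovered in \cite{bmpr}. The construction above gives the existence statement for every filter.

\begin{corollary}\label{atomic}
If almost every $\nu_z$ is purely atomic, then $L(m)=1$ and there is a generalized MSF wavelet.
\end{corollary}

\begin{proof}
Choose in a Borel way, for each $z$, a preimage at which $p$ is largest, and let $G$ be the set of chosen points. Then $\Sigma\chi_G=1$. A path that is an atom has $\prod_{k\geq1}p(z_k)>0$, so for large $k$ we have $p(z_k)>1/2$ and $z_k\in G$. Thus $\chi_G$ is $1$-admissible.

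The set $E$ in \eqref{defE} meets each fiber at most once, so $U_0=L^2(E,\tau)$. The class of subspaces $L^2(F,\tau)$, with $F\subset\CS_\beta$ Borel, is closed under $D$, orthogonal sums and differences, and closed increasing unions. The subspaces of prescribed multiplicity in Steps 2 and 3 can be taken in this class, by selecting the required number of atoms from a finite set in each fiber according to a fixed Borel order. Running the proof within this class, we get $DV\ominus V=L^2(F,\tau)$ for some $F$. Then $\CH=\bigoplus_jL^2(\sigma^{-j}(F),\tau)$, and the wavelet is supported on $F$.
\end{proof}

Our lower bounds for $L(m)$ rest on the observation that an admissible function must be at least $1$ also at the points that the walk had a fair chance of visiting.

\begin{lemma}\label{likely}
Let $n$ be $L$-admissible. For $\tau$-almost every path and every $\epsilon>0$, the following holds for all sufficiently large $k$: if $j\geq1$, $\beta^j(w)=z_k$ and $p_j(w)>\epsilon$, then $n(w)\geq1$.
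\end{lemma}

\begin{proof}
Let $E$ be as in \eqref{defE}, and put $g(z)=\nu_z(E)$. By (b), the sets $\sigma^{-i}(E)$ increase to a set of full measure. For $k\geq i$ the Markov property gives
$$g(z_k)=\tau(\sigma^{-k}(E)\mid z_0,\dots,z_k)\geq\tau(\sigma^{-i}(E)\mid z_0,\dots,z_k).$$
By martingale convergence, the right side tends to $1$ almost surely on $\sigma^{-i}(E)$. Hence $g(z_k)\to1$ almost surely. If $\beta^j(w)=z_k$ and $n(w)<1$, then no path through $w$ at time $j$ lies in $E$, so $p_j(w)\leq1-g(z_k)$.
\end{proof}

\begin{example}\label{cantor}
This is already enough for the Cantor filter $m(z)=(1+z^2)/\sqrt2$, with $N=3$. Suppose that $n$ is $1$-admissible, and let $0<\epsilon<1/6$. Since $p\leq2/3$, every point has at least two preimages with $p>\epsilon$. By (a) and Lemma \ref{likely}, almost surely $n(z_{k+1})\leq n(z_k)$ for all large $k$, and $n(z_{k+1})\leq n(z_k)-1$ if in addition all three preimages of $z_k$ have $p>\epsilon$. Since $n\geq0$, the latter can happen only finitely often. The zeros of $p$ are $\pm i$, and $\beta$ interchanges them. As $\epsilon$ is arbitrary, $z_k$ approaches $\{i,-i\}$, and so $p(z_k)\to0$ almost surely. On the other hand, $Pp=\Sigma(p^2)\geq1/3$, so $\int p(z_k)\,d\tau\geq1/3$ for every $k\geq1$. This contradiction shows that $L(m)=2$.
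\end{example}

\section{Stationary measures of polynomial filters and the least number of generators}
\label{poly}

In this section the filter $m$ is a Laurent polynomial, so that $\nu_z$ is defined for every $z$. We fix a Euclidean norm on $\R^d$ for which $B^{-1}$ is a strict contraction, and give $\T^d$ the quotient metric.

A probability measure $\mu$ on $\T^d$ is \emph{stationary} if $\int Pf\,d\mu=\int f\,d\mu$ for all continuous $f$. It is then $\beta$-invariant, because $P(f\circ\beta)=f$. We call the extreme points of the set of stationary measures \emph{extremal}. They are ergodic for $\beta$, since $P(\chi_Zf)=\chi_ZPf$ whenever $Z=\beta^{-1}(Z)$. A set $Z$ is \emph{absorbing} if $\beta(w)\in Z$ and $p(w)>0$ imply $w\in Z$. The support of a stationary measure is absorbing, by continuity of $p$. Every nonempty compact absorbing set carries an extremal stationary measure, by the Krylov--Bogolyubov and Krein--Milman theorems.

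For an extremal $\mu$, let $E_\mu$ be the set of paths such that
$$\frac1k\sum_{i<k}\delta_{z_i}\to\mu\ \text{ weakly}\qquad\text{and}\qquad\dist(z_k,\supp\mu)\to0 .$$
The next lemma belongs to the theory of Keane \cite{keane} and of Conze and Raugi \cite{cr}. We prove it in the form we need.

\begin{lemma}\label{basins}
There are finitely many extremal stationary measures, and their supports are disjoint. For each of them, $\tau(E_\mu)>0$ and $\nu_z(E_\mu)=1$ for all $z\in\supp\mu$. The union of the sets $E_\mu$ has full $\tau$-measure.
\end{lemma}

\begin{proof}
Let $h_\mu(z)=\nu_z(E_\mu)$. Multiplication by the path $(\e(B^{-k}t))_k$ preserves $E_\mu$, and it maps the fiber over $z$ onto the fiber over $z\e(t)$. Changing the transition probabilities one step at a time, we find
$$\sum_{\beta^j(w)=z}|p_j(w)-p_j(w\e(B^{-j}t))|\leq N\,{\rm Lip}(p)\sum_{k=1}^j\|B^{-k}t\|\leq c\|t\|,$$
with $c$ independent of $j$. Therefore every $h_\mu$ is Lipschitz with the same constant $c$.

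The measure $\int\nu_z\,d\mu(z)$ is the natural extension of $(\beta,\mu)$, so it is ergodic for $\sigma$. By the ergodic theorem $h_\mu=1$ $\mu$-a.e., and hence on all of $\supp\mu$. In particular $\tau(E_\mu)=\int h_\mu\,dz>0$. The sets $E_\mu$ are disjoint, so distinct supports are at distance at least $1/c$, and there are only finitely many of them.

Finally, $h=\sum_\mu h_\mu$ is continuous and $Ph=h$. The set where $h$ takes its minimum is compact and absorbing, so it contains some $\supp\mu$. Thus $h\equiv1$.
\end{proof}

Cerveau, Conze and Raugi \cite{ccr} showed that proper minimal absorbing sets of such walks are confined to finitely many translates of an invariant subspace. We need a precise description of the supports and of the measures on them, which we derive directly.

Call a subset of $\T^d$ \emph{algebraic} if it is the zero set of a Laurent polynomial $f$, which can be taken nonnegative. These are the real algebraic subsets of $\T^d\subset\R^{2d}$. They satisfy the descending chain condition, and a proper algebraic subset of an irreducible algebraic set has smaller dimension \cite[Chapter 2]{bcr}. A nonempty algebraic subset of dimension $s$ has positive and finite $s$-dimensional Hausdorff measure \cite[3.4.8]{fed}. The image of $\{f=0\}$ under $\beta$ has the same dimension, and it is algebraic, being the zero set of $z\mapsto\prod_{\beta(w)=z}f(w)$. By a \emph{subtorus} we mean a closed connected subgroup, possibly trivial. Its cosets are irreducible algebraic sets. The following converse is a real form of a known fact about subvarieties preserved by isogenies (compare \cite{pr}).

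\begin{lemma}\label{coset}
If $Y\subset\T^d$ is a nonempty irreducible algebraic set and $\beta^r(Y)=Y$ for some $r\geq1$, then $Y$ is a coset of a subtorus.
\end{lemma}

\begin{proof}
The closed subgroup $H=\{h:hY=Y\}$ satisfies $\beta^r(H)\subset H$. So $\beta^r$ induces an endomorphism $\gamma$ of the torus $\T^d/H$. It is expansive, since its dual is a restriction of $A^r$. The set $Y'=Y/H$ is algebraic, as one sees by averaging a nonnegative defining polynomial over $H$. It is irreducible, $\gamma(Y')=Y'$, and no nontrivial translation preserves it. Let $s$ be its dimension.

Replace $\gamma$ by a power whose derivative multiplies all lengths by at least $2$. The finitely many sets $Y'\cap hY'$, with $1\neq h\in\ker\gamma$, have dimension less than $s$, and $\gamma$ is one-to-one on the rest of $Y'$. Hence the $s$-dimensional measure of $Y'=\gamma(Y')$ is at least $2^s$ times itself. So $s=0$ and $Y'$ is a point. Thus $Y$ is a coset of $H$, and $H$ is connected because $Y$ is irreducible.
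\end{proof}

\begin{proposition}\label{structure}
The support of an extremal stationary measure $\mu$ is a disjoint union of finitely many cosets of subtori, which $\beta$ permutes cyclically. Let $r$ be their number, let $C$ be one of them, and let $C'$ be the one with $\beta(C')=C$. Then
\begin{enumerate}
\item $\mu(C)=1/r$;
\item for $\mu$-a.e.\ $z\in C$, we have $p_r(w)>0$ for all $w\in C$ with $\beta^r(w)=z$;
\item $p$ vanishes on $\beta^{-1}(C)\setminus C'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y$ be minimal among the algebraic sets of positive $\mu$-measure. It is irreducible. By recurrence, $\mu(Y\cap\beta^{-r}(Y))>0$ for some $r\geq1$, and then $\beta^r(Y)\subset Y$ by minimality. Since $\mu(\beta^r(Y))\geq\mu(Y)$, minimality also gives $\beta^r(Y)=Y$. Take the least such $r$. By Lemma \ref{coset}, the sets $\beta^j(Y)$, $0\leq j<r$, are distinct cosets of subtori, all of the same dimension $s$. Their union $M$ has measure $1$, by ergodicity.

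A proper algebraic subset of one of these cosets is $\mu$-null, because a power of $\beta$ maps it onto a proper algebraic subset of $Y$. In particular the pairwise intersections of the cosets are null. Since $\mu(C)\geq\mu(C')$ all around the cycle, (1) follows.

The function $p$ does not vanish identically on any of the cosets, because $\int P\chi_C\,d\mu=\mu(C)>0$. Therefore $Z=M\cap\{p=0\}$ has dimension less than $s$, and all the sets $\beta^j(Z)$ are $\mu$-null. If $z\in C$ avoids these sets, then $p_{jr}(w)>0$ whenever $w\in C$ and $\beta^{jr}(w)=z$. This proves (2). Choose such a $z$ in $\supp\mu$. All the points $w$ just described then lie in $\supp\mu$. They are dense in $C$, because $\beta^r$ is an expanding covering map of $C$. Hence $\supp\mu=M$.

In particular $M$ is absorbing, so $p=0$ on $\beta^{-1}(C)\setminus M$. The components of $\beta^{-1}(C)$ are $s$-dimensional cosets that map onto $C$, and $C'$ is one of them. Any other component differs from all the cosets that make up $M$, so its intersection with $M$ is nowhere dense in it. Continuity now gives (3).

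By (3), the union of the pairwise intersections of the cosets is absorbing. It is also compact and $\mu$-null, so a path that stays in it cannot belong to $E_\mu$. Since $\nu_z(E_\mu)=1$ for every $z\in M$, this union is empty.
\end{proof}

\begin{definition}\label{limitcosets}
Let $\CC$ be the finite family of disjoint cosets that occur in Proposition \ref{structure} as $\mu$ varies. We call them the \emph{limit cosets} of $m$. For $C\in\CC$, let $b(C)$ be the degree of the covering $\beta:C'\to C$. If $C$ lies in a cycle of length $r$, write $b_0=b(C)$, $b_1=b(C')$, $b_2=b(C'')$ and so on, and put
$$\Pi(C)=b_0b_1\cdots b_{r-1},\qquad S(C)=\sum_{j=0}^{r-1}b_0b_1\cdots b_{j-1},$$
where the empty product is $1$.
\end{definition}

The number $\Pi(C)$ is the degree of $\beta^r$ on $C$, so $\Pi(C)\geq2$ unless $C$ is a point. The unions of the cycles in $\CC$ are exactly the minimal nonempty compact absorbing sets. Thus all these data depend only on the zero set of $m$.

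Let $O_C$ be the open $\rho$-neighborhood of $C$, and let $O=\bigcup_{C\in\CC}O_C$. Since $B^{-1}$ is a contraction, $O_C\subset\beta(O_{C'})$. We fix $\rho$ so small that the sets $\beta(O_{C'})$, $C\in\CC$, are disjoint, and that
\begin{equation}\label{tubes}
\text{each $z\in\beta(O_{C'})$ has exactly $b(C)$ preimages in $O$, all lying in $O_{C'}$.}
\end{equation}
To see that \eqref{tubes} holds for small $\rho$, let $C'$ be a coset of $H'$. Two preimages of $z$ in $O_{C'}$ differ by an element of the finite group $\ker\beta$ within $2\rho$ of $H'$, and hence by an element of $H'\cap\ker\beta$. This group has order $b(C)$ and preserves $O_{C'}$. Unless $\CC=\{\T^d\}$, we also arrange that $O$ has Haar measure less than $1$.

By Lemma \ref{basins}, almost every path eventually stays in $O$. From then on it passes from $O_C$ to $O_{C'}$ at each step.

\begin{theorem}\label{formula}
For every expansive integer matrix $A$ and every Laurent polynomial filter $m$,
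$$L(m)=\max\left\{1,\ \max_{C\in\CC}\left\lceil\frac{\Pi(C)-1}{S(C)}\right\rceil\right\}.$$
\end{theorem}

\begin{proof}
Let $n$ be $L$-admissible, and let $C\subset\supp\mu$ lie in a cycle of length $r$. For $z\in O_C$, put
$$\CT_j(z)=\{w:\beta^j(w)=z\text{ and }\beta^i(w)\in O\text{ for }0\leq i\leq j\}.$$
By \eqref{tubes}, this set has $b_0\cdots b_{j-1}$ elements, which depend continuously on $z$. Summing (a) over $\CT_j(z)$ gives $\sum_{\CT_{j+1}(z)}n\leq\sum_{\CT_j(z)}n+L\,b_0\cdots b_{j-1}$. Therefore
\begin{equation}\label{rstep}
\sum_{w\in\CT_r(z)}n(w)\leq n(z)+L\,S(C)\qquad\text{for a.e. }z\in O_C .
\end{equation}
Let $\Omega_\epsilon$ be the open set of those $z\in O_C$ for which $p_r>\epsilon$ on all of $\CT_r(z)$. For $z\in C$ we have $\CT_r(z)\subset C$. So $\mu(\Omega_\epsilon)\to1/r$ as $\epsilon\to0$, by Proposition \ref{structure}.

Since $\tau(E_\mu)>0$, there is a path in $E_\mu$ that satisfies the conclusion of Lemma \ref{likely} and avoids the exceptional set in \eqref{rstep}. From some time on, it visits $O_C$ exactly at every $r$th step, and at such a time $k$ we have $z_{k+r}\in\CT_r(z_k)$. If $k$ is large and $z_k\in\Omega_\epsilon$, then $n\geq1$ at the other $\Pi(C)-1$ points of $\CT_r(z_k)$. Hence at all late visits
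$$n(z_{k+r})\leq n(z_k)+L\,S(C)-(\Pi(C)-1)\chi_{\Omega_\epsilon}(z_k).$$
Because $\Omega_\epsilon$ is open and the path is in $E_\mu$, the lower frequency of $\Omega_\epsilon$ among these visits is at least $r\mu(\Omega_\epsilon)$. Summing over the visits and using $n\geq0$, we obtain $L\,S(C)\geq(\Pi(C)-1)\,r\mu(\Omega_\epsilon)$. Letting $\epsilon\to0$ gives $L\,S(C)\geq\Pi(C)-1$.

Conversely, suppose that $L\geq1$ and that $L\,S(C)\geq\Pi(C)-1$ for all $C\in\CC$. We construct an $L$-admissible function. If $\CC=\{\T^d\}$, then $L\geq N-1$ and the constant $1$ will do. Otherwise, by ergodicity, the forward $\beta$-orbit of almost every point leaves $O$, and we discard the null set where it does not. Put $n=0$ off $O$. Then (a) is trivial outside the sets $\beta(O_{C'})$, and the cycles can be treated separately.

For a cycle of points, put $n=1$ on each $O_C$. Then $\Sigma n=1\leq L$ on $\beta(O_{C'})$, and (b) holds for the paths attracted to this cycle.

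For any other cycle, put $x(C)=L\,S(C)/(\Pi(C)-1)$, so that $x(C)\geq1$. Since $b(C)S(C')=S(C)+\Pi(C)-1$, we have
$$b(C)\,x(C')=x(C)+L .$$
We will set $n=x(C)-\Delta$ on $\beta(O_{C'})$, for a deficit $\Delta$ with $0\leq\Delta\leq x(C)$. On $\beta(O_{C'})\setminus O$ this requires $\Delta=x(C)$. Inside $O$ we define $\Delta$ by induction on the time the forward orbit takes to leave $O$. Suppose that $\Delta(z)$ has been defined at $z\in\beta(O_{C'})$, and consider the $b(C)$ preimages of $z$ in $O_{C'}$.
\begin{itemize}
\item If $\Delta(z)>1$, give each of them the deficit $\Delta(z)/b(C)$.
\item If $\Delta(z)\leq1$, choose in a Borel way one of them at which $p$ is smallest. Give it the deficit $\Delta(z)$, and give the others the deficit $0$.
\end{itemize}
The new deficits lie in $[0,x(C')]$, because $x(C)/b(C)\leq x(C')$ and $1\leq x(C')$. They add up to $\Delta(z)$, so
$$\Sigma n(z)=b(C)\,x(C')-\Delta(z)=n(z)+L .$$
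This proves (a).

Now consider a path that stays in the neighborhoods of this cycle from some time on. Its deficit does not increase, and it is divided by $\Pi(C)\geq2$ every $r$ steps for as long as it exceeds $1$. So it is eventually at most $1$. After that it becomes $0$ and stays $0$, unless the walk moves to the chosen preimage at every step. At least once in every $r$ steps there are two or more preimages in $O$, and the chosen one then has probability at most $1/2$. Hence, outside a $\tau$-null set of such paths, $\Delta(z_k)=0$ and $n(z_k)\geq1$ for all large $k$. This proves (b).
\end{proof}

For the dilations considered in \cite{bmpr} the formula simplifies.

\begin{corollary}\label{diagonal}
Let $A$ be diagonal with entries $N_1,\dots,N_d\geq2$, and let $m$ be a Laurent polynomial filter. Each cycle in $\CC$ consists of cosets of one subtorus $H$ with $\beta(H)=H$, the number $b(C)$ is the degree of $\beta$ on $H$, and
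$$L(m)=\max\Big\{1,\ \max_{C\in\CC}b(C)-1\Big\}.$$
If all $N_i\geq3$, then the following are equivalent:
\begin{enumerate}
\item[i)] a single vector generates a frame for $L^2(\CS_\beta,\tau)$;
\item[ii)] almost every fiber measure $\nu_z$ is purely atomic;
\item[iii)] there is a generalized MSF wavelet.
\end{enumerate}
\end{corollary}

\begin{proof}
The matrix $A=B$ is a polynomial in $A^r$, so a subspace preserved by $A^r$ is preserved by $A$. This proves the first assertions. Along a cycle $b(C)$ therefore has a constant value $b$, and $(\Pi(C)-1)/S(C)=b-1$.

The number $b(C)$ is a product of $\dim C$ of the entries $N_i$. So if all $N_i\geq3$ and i) holds, every limit coset is a point. By \eqref{tubes}, each fiber then contains only countably many paths that eventually stay in $O$, which gives ii). Corollary \ref{atomic} shows that ii) implies iii), and iii) clearly implies i).
\end{proof}

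\begin{example}
Let $d=1$ and $A=(N)$ with $N\geq2$. Either $\CC=\{\T\}$ or all the limit cosets are points, and the second case occurs exactly when $|m|=\sqrt N$ on some periodic orbit of $z\mapsto z^N$. Thus $L(m)=1$ if there is such an orbit, and $L(m)=N-1$ if there is not.
\end{example}

\section{Wavelets on inflated fractal sets and the single wavelet question}
\label{fractal}

Let $A$ be diagonal with entries $N_1,\dots,N_d\geq2$, and let
$$\CD\subset\prod_{i=1}^d\{0,1,\dots,N_i-1\}$$
be a set of $K\geq2$ digits. Let $\CF$ be the nonempty compact set with $A\CF=\CF+\CD$. The inflated fractal $X=\bigcup_{j,v}A^{-j}(\CF+v)$ carries the $\Z^d$-invariant measure $\lambda$ that restricts to the Hutchinson measure on $\CF$ and is multiplied by $K$ under $A$. On $L^2(X,\lambda)$ the operators are $Df(x)=\sqrt Kf(Ax)$ and $T_vf(x)=f(x-v)$.

The function $\chi_\CF$ is a scaling function: its translates are orthonormal, it satisfies $D^{-1}\chi_\CF=K^{-1/2}\sum_{v\in\CD}T_v\chi_\CF$, and the vectors $D^jT_v\chi_\CF$ span a dense subspace. The constant function $1\in L^2(\CS_\beta,\tau)$ has the same three properties when
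\begin{equation}\label{digitfilter}
m(z)=\frac1{\sqrt K}\sum_{v\in\CD}z^v .
\end{equation}
Consequently $D^jT_v\chi_\CF\mapsto D^jT_v1$ extends to a unitary operator from $L^2(X,\lambda)$ onto $L^2(\CS_\beta,\tau)$ that intertwines the dilations and the translations. This is Dutkay's Fourier transform; see \cite{dut,aijkln,bmpr}. The possible numbers of generators on $X$ are therefore the integers $L\geq L(m)$, and it remains to find the limit cosets of \eqref{digitfilter}.

\begin{lemma}\label{unique}
The filter \eqref{digitfilter} has exactly one stationary measure.
\end{lemma}

\begin{proof}
Let $\mu$ be stationary, and write $\widehat\mu(k)=\int z^k\,d\mu$. Applying $P$ to $z^k$ gives
$$\widehat\mu(k)=\frac1K\sum\widehat\mu(k'),$$
where the sum is over the pairs $(v,v')\in\CD^2$ for which $k'=A^{-1}(k+v-v')$ is an integer vector. Since $|v_i-v_i'|<N_i$, the integer $k_i'$ lies between $0$ and $k_i$, inclusive. So either $k'=k$ or $\|k'\|_1<\|k\|_1$. We have $k'=k$ exactly when $v-v'=(A-I)k$. If $k\neq0$ there are fewer than $K$ such pairs, because no nonzero translation maps $\CD$ into itself. By induction on $\|k\|_1$, all the $\widehat\mu(k)$ are determined by $\widehat\mu(0)=1$.
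\end{proof}

Let $U\subset\R^d$ be a subspace spanned by integer vectors with $AU=U$. Put $N_U=\det(A|_U)$, with $N_{\{0\}}=1$. This is the index of $A\Lambda$ in the lattice $\Lambda=U\cap\Z^d$. The digits are incongruent modulo $A\Z^d$, so a translate of $U$ contains at most $N_U$ of them.

\begin{definition}
Such a subspace $U$ is \emph{full} if every translate of $U$ that contains a digit contains exactly $N_U$ digits.
\end{definition}

The subspace $\{0\}$ is always full, and $N_U$ divides $K$ whenever $U$ is full.

\begin{theorem}\label{fractalthm}
There is a full subspace $U$ that contains all the others. For a positive integer $L$, the following are equivalent:
\begin{enumerate}
\item[i)] some $L$ functions generate a frame for $L^2(X,\lambda)$;
\item[ii)] some $L$ functions generate an orthonormal basis for $L^2(X,\lambda)$;
\item[iii)] $L\geq N/N_U-1$.
\end{enumerate}
\end{theorem}

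\begin{proof}
For a subspace $W$ spanned by integer vectors with $AW=W$, let $H_W\subset\T^d$ be the annihilator of $W\cap\Z^d$. These groups are exactly the subtori that $\beta$ maps onto themselves, and $\beta$ has degree $N/N_W$ on $H_W$.

Let $C'=cH_W$ be any coset and let $C=\beta(C')$. Let $\CD'$ run over the nonempty intersections of $\CD$ with translates of $W$. Integrating with respect to normalized Haar measure on the cosets, and using the orthogonality of the characters of $H_W$, we get
\begin{equation}\label{mass}
\begin{split}
\int_C\ \sum_{w\in C',\ \beta(w)=z}p(w)\,dz&=\frac N{N_W}\int_{C'}p(w)\,dw
=\frac1{N_WK}\sum_{\CD'}\Big|\sum_{v\in\CD'}c^v\Big|^2\\
&\leq\frac1{N_WK}\sum_{\CD'}(\#\CD')^2\leq1 .
\end{split}
\end{equation}
The last inequality is an equality if and only if $W$ is full.

By Lemma \ref{unique} and Corollary \ref{diagonal}, $\CC$ is a single cycle of cosets of some $H_U$. For these cosets the left side of \eqref{mass} equals $1$, by Proposition \ref{structure}(3). So $U$ is full.

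Now let $W$ be any full subspace, and take $c=1$. Both inequalities in \eqref{mass} are then equalities. The integrand on the left is continuous and at most $1$, so it is identically $1$, which says that $H_W$ is absorbing. Hence $H_W$ contains the support of the unique stationary measure. It follows that $H_U\subset H_W$, that is, $W\subset U$.

Corollary \ref{diagonal} now gives $L(m)=\max\{1,N/N_U-1\}$, and Theorem \ref{main} completes the proof.
\end{proof}

In particular we obtain the answer to the question raised in \cite{bmpr}.

\begin{corollary}\label{nosingle}
If $\CF$ is not the unit cube and is not contained in an affine hyperplane, then no single function generates a frame for $L^2(X,\lambda)$. In particular $L^2(X,\lambda)$ has no single orthonormal wavelet. If $K$ and $N$ are relatively prime, or if $d=1$ and $K<N$, then the possible numbers of generators are exactly the integers $L\geq N-1$.
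\end{corollary}

\begin{proof}
If one function generates a frame, then the integer $N/N_U$ is $1$ or $2$. Since $N_U$ divides $K$ and $K\leq N$, either $K=N$ or $K=N_U=N/2$. In the first case $\CF$ is the cube. In the second case $U\neq\R^d$ and $\CD$ lies in a single translate $v+U$, so $\CF\subset(A-I)^{-1}v+U$.

For the last assertion, $N_U$ divides both $K$ and $N$, so $N_U=1$ if these are relatively prime. If $d=1$ and $K<N$, then $\R$ is not full, so again $N_U=1$.
\end{proof}

\begin{example}
For the middle-third Cantor set, the Sierpinski gasket, the Sierpinski carpet and the Menger sponge, the pairs $(K,N)$ are $(2,3)$, $(3,4)$, $(8,9)$ and $(20,27)$. The least numbers of generators are thus $2$, $3$, $8$ and $26$. In particular, the Cantor set wavelets of \cite{dutjor42} and the gasket wavelets of \cite{dmp} have as few generators as any wavelet frame on those spaces.
\end{example}

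\begin{example}
Let $A=3I$ on $\R^2$ and $\CD=\{0,1,2\}\times\{0,2\}$, so that $\CF$ is the product of an interval and the Cantor set. The largest full subspace is $\R\times\{0\}$, and $N/N_U=3$. There is no single wavelet, but two functions generate an orthonormal basis, whereas the multiresolution analysis uses eight.
\end{example}

\begin{remark}
The lower bounds in this paper assume nothing about the generators beyond square integrability. On the other hand, the bases in Theorem \ref{main} are obtained by measurable choices and an exhaustion argument, and we make no claim about their decay or regularity.
\end{remark}

\end{document}
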